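\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Exact and Asymptotically Shortest Confidence Sets\\ for Multiple Break Dates\\ in Cointegrated Vector Autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct confidence sets for the dates of an unknown number of structural breaks in a Gaussian vector autoregression. They rest on an exact symmetry: given the observations at the ends of consecutive blocks, the block interiors can be mixed by a random rotation without changing the law of the series. The resulting test of a break date has exact size in every sample, whatever the roots, cointegration ranks, covariance matrices and break magnitudes. Exactness has no first-order cost. In error correction models with unknown and possibly changing rank, the number of breaks is estimated consistently, and the sets are asymptotically no larger than those of an oracle that knows all regime parameters. For shrinking breaks, their length attains the local asymptotic minimax bound over all valid confidence sets.

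\medskip
\noindent\textbf{Keywords:} break dates, cointegration, exact inference, randomization test\\
\textbf{JEL Classification:} C12, C32\\
\textbf{MSC Classification:} 62F25, 62M10, 62P20
\end{abstract}

\section{Introduction}

An estimated break date is usually interpreted by matching it to an economic event. This requires a measure of its uncertainty. For systems of trending variables, the available measures rely on asymptotic approximations that depend on the size of the break or on the order of integration of the regressors, and neither is known in practice.

Schweikert (2022) gives a fast two-step estimator of multiple breaks in systems with integrated and stationary regressors, and closes with two open problems. One is to attach confidence sets to dates that come out of a fast model selection procedure. The other is to cover the vector error correction model (VECM), which his exogeneity assumption excludes. For the latter he suggests assuming Gaussian white noise errors. We solve both problems under that assumption, with a different procedure, and obtain finite-sample exactness and asymptotic optimality together. There are three main results.

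\begin{enumerate}
\item \emph{Exactness.} We test a break date by rotating blocks of the series. At the true dates, the $p$-values are independent and exactly uniform for every value of the parameters. Unit, near-unit, multiple and explosive roots are all allowed. Selecting the breaks from the same data adds at most $1/T$ to the error probability (Theorems~\ref{th:1} and~\ref{th:2}).
\item \emph{Oracle property.} The rotated samples reproduce the conditional null distribution of any statistic of the two blocks next to the candidate date. The error bound does not involve the block length or the parameters (Theorem~\ref{th:3}). In a VECM with arbitrary regime-specific ranks, the sets are therefore asymptotically contained in the Neyman--Pearson sets of an oracle, for small and large breaks alike (Theorem~\ref{th:4}).
\item \emph{Minimal length.} For shrinking breaks, no valid confidence set is asymptotically shorter, even if it may use the true regime parameters (Theorem~\ref{th:5}).
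\end{enumerate}

The standard intervals for break dates come from the limit law of the date estimator (Bai, 1997; Bai, Lumsdaine and Stock, 1998; Qu and Perron, 2007). Elliott and M\"uller (2007) show that such intervals undercover for moderate breaks, and invert tests instead. Related sets are given by Kurozumi and Skrobotov (2018) for cointegrating regressions and by Harvey and Leybourne (2015) for trend breaks with an unknown order of integration. Eo and Morley (2015) invert the likelihood ratio in systems with multiple breaks. All these guarantees are asymptotic. For the VECM, Hansen (2003) treats known dates, and Franjic, M\"o\ss ler and Schweikert (2025) study a penalized point estimator.

Exact sets for independent observations go back to Worsley (1986) and Siegmund (1988). Hore and Ramdas (2026) obtain distribution-free sets by permuting the data on each side of a candidate date, and our second step has the same logical form. Permutations require exchangeability, however. Under AR(1) dependence with coefficient $0.5$, Peng et al.\ (2026) report coverage of $0.24$--$0.30$ for nominal $0.90$ permutation sets, and block permutations repair this only approximately. For dynamic models, Dufour and Kiviet (1996) obtain finite-sample break tests in the first-order case through bounds over the nuisance parameter.

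The closest precursor of our construction is the two-sided autoregression of Ogawara (1951), developed by Dufour and Torr\`es (2000). Given regularly spaced observations, those in between follow a classical linear model. We apply this idea to long multivariate blocks, whose dimension may far exceed their number, and replace regression $t$- and $F$-tests by a rotation test (Langsrud, 2005). Long blocks preserve the information about the date, and rotation avoids estimating their covariance. To our knowledge, no earlier confidence set for a break date in an autoregression with unknown coefficients is both exact and asymptotically efficient.

Section~\ref{sec:method} presents the procedure and the results, and Section~\ref{sec:conc} concludes. The proofs are in the Mathematical Appendix.

\section{Methodology}\label{sec:method}

Let $Y_t\in\mathbb R^q$, $X_t=(Y_t',\dots,Y_{t-p+1}')'$ and $Z_t=(1,t,X_{t-1}')'$, with $X_0$ fixed. We consider
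\begin{equation}\label{eq:model}
Y_t=\Theta_jZ_t+u_t,\qquad \tau_{j-1}<t\le\tau_j,\quad j=1,\dots,m_0+1,
\end{equation}
where $\tau_0=0$ and $\tau_{m_0+1}=T$. Equivalently,
\[
\Delta Y_t=\mu_j+\nu_jt+\Pi_jY_{t-1}+\sum_{i=1}^{p-1}\Gamma_{j,i}\Delta Y_{t-i}+u_t,
\]
with no restriction on the rank of $\Pi_j$. A triangular cointegrated system with white noise errors and autoregressive stationary regressors takes this form once its variables are stacked.

The user chooses a block length $n>p$ and a number of blocks $K\ge 2qp+4$, divisible by four. The product $h=Kn$ acts as the trimming parameter.

\begin{assumption}\label{as:1}
The $u_t$ are independent, and $u_t\sim N(0,\Sigma_j)$ with $\Sigma_j>0$ in regime $j$. Each regime contains at least $2h$ observations.
\end{assumption}

This is the only assumption behind the finite-sample results. We write $\theta=(\Theta,\Sigma)$, and $f_t(\theta)$ for the $N(\Theta Z_t,\Sigma)$ density at $Y_t$. The information up to time $t$ is $\cF_t$. Intervals are sets of integers, and $|\cdot|$ denotes the Euclidean norm of a vector or the size of a set.

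\subsection{First step estimator}

The first step counts the breaks and discards implausible dates. It compares a mixture likelihood with a maximized likelihood, as in Wasserman, Ramdas and Balakrishnan (2020). Fix a probability distribution $\pi$ for $\theta$ with a positive continuous density, and put
\begin{gather*}
\hat f(a,b)=\sup_\theta\prod_{a<t\le b}f_t(\theta),\qquad
\bar f(a,b)=\int\prod_{a<t\le b}f_t(\theta)\,d\pi(\theta),\\
\tilde f(a,b)=\frac1{b-a-1}\sum_{a<k<b}\bar f(a,k)\bar f(k,b).
\end{gather*}
Consider the windows $(a,b]$ with $b=a+h$, where $a$ is a multiple of $h/2$ and $h\le a\le T-2h$. A window \emph{contains} the break $\tau_j$ if $a<\tau_j<b$. It is \emph{flagged} if $\tilde f(a,b)>T^2\hat f(a,b)$. Going from left to right, we report each flagged window that does not overlap a window already reported. A reported window receives the candidate set
\begin{equation}\label{eq:S}
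\cS=\big\{a<\tau<b:\ \tilde f(a-h,b+h)\le T^2\,\hat f(a-h,\tau)\,\hat f(\tau,b+h)\big\}.
\end{equation}
Let $\hat m$ be the number of reported windows and $\cS_1,\dots,\cS_{\hat m}$ their candidate sets. For a normal--inverse-Wishart $\pi$, all these quantities are explicit functions of running sums, and the step takes $O(T)$ operations.

\subsection{Properties of the first step estimator}

In asymptotic statements, $q$ and $p$ are fixed, while the regime parameters and dates may depend on $T$. We write $a_T\ll b_T$ if $a_T(\log T)^r/b_T\to0$ for every $r$. Let $A_j$ be the companion matrix of regime $j$, and let $G=(I_q,0,\dots,0)'$.

\begin{assumption}\label{as:2}
(i) $m_0$, $X_0$, $\Theta_j$, $\Sigma_j$ and $\Sigma_j^{-1}$ are bounded.
(ii) There are matrices $P_j$ and constants $C$ and $\vartheta<1$ such that $\|A_j^i-P_j\|\le C\vartheta^i$ for all $i\ge0$, and $P_jG\nu_j=0$.
(iii) $n\gg1$ and $K\gg1$.
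\end{assumption}

Part (ii) is a uniform version of the usual I(1) condition, with the trend restricted so that it does not cumulate to a quadratic one. Each regime may have any rank from $0$ to $q$. For (iii), one can take $h$ proportional to $T$ and $K\approx\exp\sqrt{\log T}$.

We need the common trends representation of a regime, and we drop its index. The matrix $P$ is a projection with $AP=PA=P$. Put $N=A-P$ and $e_t=Y_t-\Theta Z_t$. Let $\bar s_t$ be the affine solution of $\bar s_t=N\bar s_{t-1}+(I-P)G(\mu+\nu t)$, and put $s_t=(I-P)X_t-\bar s_t$. Then
\begin{equation}\label{eq:rep}
PX_t=PX_{t-1}+PG(\mu+e_t),\qquad s_t=Ns_{t-1}+(I-P)Ge_t.
\end{equation}
These identities hold at all dates. Inside the regime, $e_t=u_t$.

For an interval $J$, define
\[
d_J(\theta,\theta')^2=\sum_{t\in J}|(\Theta-\Theta')Z_t|^2+|J|\,\|\Sigma-\Sigma'\|^2 .
\]
The information that separates a date $\tau$ from $\tau_j$ is $\cE_j(\tau)=d_J(\theta_j,\theta_{j+1})^2$ with $J=(\tau\wedge\tau_j,\tau\vee\tau_j]$.

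\begin{assumption}\label{as:3}
For each $j\le m_0$, $\cE_j(\tau_j\pm\lfloor n/2\rfloor)/\log T\to\infty$ in probability.
\end{assumption}

\begin{theorem}\label{th:1}
(i) Under Assumption~\ref{as:1}, with probability at least $1-1/T$, every reported window contains exactly one break, and this break belongs to the window's candidate set.

(ii) Under Assumptions~\ref{as:1}--\ref{as:3}, there is a constant $C_0$ such that, with probability tending to one, $\hat m=m_0$ and
\[
\cS_j\subset\{\tau:\ |\tau-\tau_j|<n/2,\ \cE_j(\tau)\le C_0\log T\},\qquad j=1,\dots,m_0.
\]
\end{theorem}

\begin{remark}
For a break of fixed size, $\cE_j$ grows at least linearly, so $|\cS_j|=O_p(\log T)$. Suppose next that $\|\Pi_{j+1}G'P_jG\|$ is bounded away from zero, so that the new regime corrects towards a relation that was nonstationary before. The Gaussian vectors $(\Theta_{j+1}-\Theta_j)Z_t$ for $t=\tau_j,\tau_j+1$ then have variance of order at least $h$ in some direction. Hence $\cE_j(\tau_j\pm1)/\log T\to\infty$ and $\Pb(\cS_j=\{\tau_j\})\to1$. Such a change of the cointegration space is dated without error.
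\end{remark}

\subsection{Second step estimator}

Fix a candidate $\tau$ with $h\le\tau\le T-h$. Cut $(\tau-h,\tau]$ into $K$ blocks of length $n$ with endpoints $b_0<\dots<b_K$. Let $H^-$ and $U^-$ be the matrices whose $c$th rows are
\[
H^-_c=(1,c,X_{b_{c-1}}',X_{b_c}'),\qquad U^-_c=(Y_{b_{c-1}+1}',\dots,Y_{b_c-p}').
\]
Thus $H^-$ holds the block boundaries and $U^-$ the interiors. Define $H^+$ and $U^+$ in the same way from $(\tau,\tau+h]$. The two blocks adjacent to $\tau$ are the \emph{inner blocks}.

A \emph{rotated sample} keeps the boundaries and replaces $U^\pm$ by $O^\pm U^\pm$. Here $O^-$ and $O^+$ are drawn independently from the Haar distributions on the groups
\begin{equation}\label{eq:group}
\{O\in\mathbb R^{K\times K}:\ O'O=I,\ OH^\pm=H^\pm\}.
\end{equation}
No parameter enters this operation.

Let $\hat\theta^-$ and $\hat\theta^+$ be the unrestricted maximum likelihood estimates from $(\tau-h,\tau]$ and $(\tau,\tau+h]$. We test $\tau$ with
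\[
\hat R_\tau=\sum_{|k-\tau|\le n}\frac{\hat L_k}{\hat L_\tau},\qquad
\hat L_k=\prod_{\tau-n<t\le k}f_t(\hat\theta^-)\prod_{k<t\le\tau+n}f_t(\hat\theta^+).
\]
Let $\hat R_\tau^{(1)},\dots,\hat R_\tau^{(B)}$ be the values of this statistic in $B$ independently rotated samples. Put
\[
\hat p(\tau)=\frac{1+\#\{i:\hat R^{(i)}_\tau>\hat R_\tau\}}{B+1},\qquad
\cC_j=\{\tau\in\cS_j:\hat p(\tau)>\alpha\},
\]
where ties are broken at random and $\alpha(B+1)$ is an integer.

\begin{theorem}\label{th:2}
Under Assumption~\ref{as:1}, for all parameter values and initial conditions, $\hat p(\tau_1),\dots,\hat p(\tau_{m_0})$ are independent and uniform on $\{1/(B+1),\dots,1\}$. Consequently:

(i) the set $\{\tau:\hat p(\tau)>\alpha\}$ covers each break with probability exactly $1-\alpha$;

(ii) the probability that a given break lies in a reported window but not in the associated confidence set is at most $\alpha+1/T$;

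(iii) with probability at least $(1-\alpha)^{m_0}-1/T$, each of $\cC_1,\dots,\cC_{\hat m}$ contains a true break date.
\end{theorem}

\begin{remark}
The proof applies to any statistic. Rotating a single stretch of data therefore also gives an exact test of parameter constancy, for example by the sup-LR statistic, without knowledge of the cointegration rank. We do not study the power of that test.
\end{remark}

Rotation leaves $\hat\theta^\pm$ unchanged, so only the inner blocks have to be recomputed. Drop the sign, and let $\iota\in\mathbb R^K$ be the coordinate vector of the inner block. Let $\mathcal P_H$ be the orthogonal projection onto the columns of $H$, and let $\rho=\iota'\mathcal P_H\iota$ be the leverage of the inner block. The $i$th rotated inner block has interior $o_i'U$, where
\begin{equation}\label{eq:o}
o_i=O_i'\iota=\mathcal P_H\iota+\sqrt{1-\rho}\,z_i
\end{equation}
and $z_i$ is uniform on the unit sphere of the orthogonal complement of the columns of $H$. Each candidate thus costs $O(Bh)$ operations. With breaks of fixed size and $B\approx(\log T)^2$, the whole procedure takes $O_p(T\log^3T)$ operations.

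An exact test can have little power if the rotated samples resemble the data too closely. The next result shows that this resemblance is controlled by the leverage. Let $\kappa$ be the larger of the top eigenvalues of the two $B\times B$ matrices $(o_i'o_k)$, one for each side. By \eqref{eq:o},
\begin{equation}\label{eq:kappa}
\frac\kappa B\le\frac1B+\max_\pm\Big(\rho^\pm+\max_{i\ne k}|z_i^{\pm\prime}z_k^\pm|\Big).
\end{equation}

\begin{theorem}\label{th:3}
Let the errors be as in Assumption~\ref{as:1}, and let the parameters be constant on $(\tau-h,\tau]$ and on $(\tau,\tau+h]$. Let $\varphi\in[0,1]$ be any measurable function of $X_{\tau-n}$ and the inner blocks, and let $\varphi^{(i)}$ be its value in the $i$th rotated sample. Conditionally on $\cF_{\tau-h}$, $H^\pm$ and the rotations, for every $x>0$,
\[
\Pb\Big(\Big|\frac1B\sum_{i=1}^B\varphi^{(i)}-\E[\varphi\mid X_{\tau-n},X_\tau,X_{\tau+n}]\Big|\ge x\Big)\le2\exp(-2Bx^2/\kappa).
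\]
\end{theorem}

The rotated samples thus act like $B/\kappa$ independent draws from the true conditional law. This holds even when $n$ is much larger than $K$, in which case the covariance matrix of a block cannot be estimated from the $K$ rows.

\subsection{Asymptotic properties of the confidence sets}

Fix $j$. Let $\Pb_k$ be the law of the data when $\tau_j$ is moved to $k$ and all else is unchanged, and let $L_k$ be its likelihood. An oracle that knows the regime parameters can compute
\[
R_\tau=\sum_{|k-\tau|\le n}L_k/L_\tau
\]
and the $(1-\alpha)$-quantile $c_\tau(\alpha)$ of $R_\tau$ under $\Pb_\tau$, given $(X_{\tau-n},X_\tau,X_{\tau+n})$. Every confidence set $\tilde\cC$ satisfies
\[
\sum_{|k-\tau|\le n}\Pb_k(\tau\in\tilde\cC)=\E_\tau[R_\tau1\{\tau\in\tilde\cC\}].
\]
By the Neyman--Pearson lemma, the oracle set $\{\tau:R_\tau\le c_\tau(\alpha)\}$ minimizes this sum among all sets with the same conditional coverage. Summing over $\tau$ turns the criterion into expected size, as in Pratt (1961).

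\begin{theorem}\label{th:4}
Let Assumptions~\ref{as:1}--\ref{as:3} hold, with $B/\log T\to\infty$ and $B\le T$. For each $j$ and each $\varepsilon\in(0,\alpha)$, with probability tending to one,
\[
\cC_j\setminus\{\tau_j\}\subset\{\tau:\ |\tau-\tau_j|<n/2,\ R_\tau\le e^{\varepsilon}c_\tau(\alpha-\varepsilon)\}.
\]
\end{theorem}

\begin{remark}
Beyond Assumption~\ref{as:3}, the theorem places no condition on the size or type of the break. It covers changes in the deterministic terms, the short-run dynamics, the adjustment coefficients, the cointegrating vectors, the rank and the covariance matrix. The procedure is not told which of these has occurred.
\end{remark}

To compare $\cC_j$ with \emph{all} valid sets, we turn to shrinking breaks. Label the regimes on either side of $\tau_j$ as $1$ and $2$. Put $g_t=(\Theta_2-\Theta_1)Z_t$, and let $D$ consist of the last $qp$ columns of $\Theta_2-\Theta_1$. Using \eqref{eq:rep} for regime 1, write $g_t=\bar g_t+Ds_{t-1}$. The slowly moving part $\bar g_t$ satisfies
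\[
\bar g_{t+1}-\bar g_t=\dot g+DP_1Ge_t
\]
for a constant vector $\dot g$. Let $\Psi$ be the stationary covariance matrix of $s_t$ in regime 1, and let $t_*=\tau_j-2n$. The information per observation is
\[
\Lambda=\bar g_{t_*}'\Sigma_1^{-1}\bar g_{t_*}+\tr(\Sigma_1^{-1}D\Psi D')+\tfrac12\tr\{(\Sigma_1^{-1}\Sigma_2-I)^2\}.
\]
It is random when the break involves the stochastic trends.

\begin{assumption}\label{as:4}
There is a sequence $\delta$ with $n^{-1/2}\ll\delta\ll1$ such that $\|D\|+\|\Sigma_2-\Sigma_1\|=O(\delta)$ and $\sqrt n\|DP_1G\|+n|\dot g|\ll\delta$. Both $\Lambda/\delta^2$ and $\delta^2/\Lambda$ are $O_p(1)$.
\end{assumption}

This is the customary scaling. In a system without drift, it allows changes of order $\delta/\sqrt T$ in the cointegrating vectors, together with changes of order $\delta$ in the intercept, the adjustment coefficients, the short-run dynamics and the covariance matrix.

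Let $\mathcal K_0$ and $\mathcal K_1$ be the modified Bessel functions of the second kind. Define
\[
\lambda_\alpha=4e^{-\zeta}\mathcal K_0(\zeta),\qquad\text{where }\ \zeta e^{-\zeta}\mathcal K_1(\zeta)=1-\alpha .
\]

\begin{theorem}\label{th:5}
Let the conditions of Theorem~\ref{th:4} hold, and let break $j$ satisfy Assumption~\ref{as:4}.

(i) $\Pb(\tau_j\in\cC_j)\to1-\alpha$, and $\limsup_{T}\E\min(\Lambda|\cC_j|,M)\le\lambda_\alpha$ for every $M$.

(ii) Let $\tilde\cC$ be any confidence set, possibly depending on all parameters other than the date of break $j$. Suppose that $\Pb_\tau(\tau\in\tilde\cC)\ge1-\alpha-o(1)$ uniformly over $|\tau-\tau_j|\le M/\delta^2$, for every $M$. Then
\[
\liminf_{M\to\infty}\ \liminf_{T\to\infty}\ \max_{|\tau-\tau_j|\le M/\delta^2}\E_\tau\min(\Lambda|\tilde\cC|,M^2)\ge\lambda_\alpha .
\]
\end{theorem}

\begin{remark}
For $\alpha=0.05$, $\lambda_\alpha\approx12.1$. The interval of Bai (1997) has length of about $22$ in the same units. The Brownian limit problem behind $\lambda_\alpha$ is classical; see Siegmund (1988) for likelihood ratio and Bayesian sets. What is new is that a set with finite-sample coverage attains the bound in a dynamic system with unknown parameters and unknown rank.
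\end{remark}

\section{Conclusion}\label{sec:conc}

Gaussian vector autoregressions are invariant under a group of block rotations that does not depend on their parameters. This yields exact inference on break dates without rank pretests or tables of critical values. In error correction models, the resulting sets match an oracle and are asymptotically shortest for shrinking breaks.

The results have limits. They require Gaussian errors, an upper bound on the lag order and a minimal regime length. Coverage holds for arbitrary roots, but efficiency is proved only for I(0) and I(1) regimes. For breaks that do not shrink, the benchmark is the conditional oracle rather than the class of all valid sets. We have not run simulations, and the best choice of $K$ in small samples remains open. That choice affects the length of the sets but not their validity.

\appendix
\section{Mathematical Appendix}
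\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Put $\ell=\log T$ and $\eta=K^{-1/3}$. We say that $x\lesssim y$ holds \emph{with overwhelming probability} (w.o.p.) if, for every $a>0$, there is a $C$ with $\Pb(x>Cy)\le T^{-a}$ for large $T$. Such statements survive unions over polynomially many dates and intervals. Let $V_J=\sum_{t\in J}Z_tZ_t'$ and $\|MZ\|_J^2=\sum_{t\in J}|MZ_t|^2$.

All lemmas assume Assumptions~\ref{as:1} and~\ref{as:2}. When we discuss break $j$, the adjacent regimes are labelled $1$ and $2$, $g_t=(\Theta_2-\Theta_1)Z_t$, and $\cE_J=d_J(\theta_1,\theta_2)^2$. Lemmas~\ref{l:1}--\ref{l:3} use only a regime length of $3h/2$. They therefore hold under every $\Pb_\tau$ with $|\tau-\tau_j|\le n/2$, uniformly in $\tau$.

\begin{lemma}\label{l:1}
Fix $C_1$. The following hold w.o.p.\ for all $t$ and all intervals $J$ inside one regime, whose covariance matrix we denote by $\Sigma$.

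(a) $|Z_t|\le T^2$, $|\sum_Ju_t|\lesssim\sqrt{|J|\ell}$, and $\|\sum_J(u_tu_t'-\Sigma)\|\lesssim\sqrt{|J|\ell}+\ell$.

(b) $V_J\ge T^{-11}I$ if $|J|\ge h/4$.

(c) $|\sum_Ju_t'MZ_t|\lesssim\sqrt\ell\,\|MZ\|_J+\ell/T$ for all matrices $M$ with $\|M\|\le T^{C_1}$.
\end{lemma}

\begin{proof}
(a) The last two bounds are Gaussian and Bernstein tail bounds. Applying \eqref{eq:rep} in each of the boundedly many regimes gives $|X_t|\lesssim T$.

(b) Given $\cF_{t-p}$, the vector $X_t$ has covariance at least $cI$. Indeed, it depends on the last $p$ errors through a bounded block triangular matrix with identity diagonal. Let $v$ be a unit vector. If its part acting on $X_{t-1}$ has norm at least $T^{-4}$, then conditioning at every $p$th date gives
\[
\Pb\big(\max_J|v'Z_t|\le T^{-5}\big)\le(C/T)^{|J|/p-2}.
\]
Otherwise, by (a), the deterministic part makes $|v'Z_t|\ge c/T$ at one of any two consecutive dates. A union bound over a $T^{-8}$-net of the sphere proves (b).

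(c) For fixed $M$, the variable $\exp\{\sum_Ju_t'MZ_t-\frac12\|\Sigma^{1/2}MZ\|_J^2\}$ has mean one. Markov's inequality on a net of polynomially small mesh, together with (a), gives $\sum_Ju_t'MZ_t\lesssim\|MZ\|_J^2+\ell$ for all $\|M\|\le T^{C_1+1}$. Apply this to $\pm xM$ with $x=\min(T,\sqrt\ell/\|MZ\|_J)$.
\end{proof}

Call $\theta$ \emph{admissible} if $\|\Theta\|\le T^{C_1}$ and the eigenvalues of $\Sigma$ lie in $[1/C_1,C_1]$, where $C_1$ is a large constant. Let $L^0(a,b)$ be the product of the true conditional densities over $(a,b]$.

\begin{lemma}\label{l:2}
The following hold w.o.p. In (a) and (b), $J$ is any interval inside one regime with true parameter $\theta^0$, the parameters $\theta,\theta'$ are admissible, and $\psi_J(\theta)=\sum_J\log\{f_t(\theta)/f_t(\theta^0)\}$.

(a) $-C\{d_J(\theta,\theta^0)^2+\ell\}\le\psi_J(\theta)\le C\ell-c\,d_J(\theta,\theta^0)^2$.

(b) If $d_J(\theta,\theta^0)\le E$, $d_J(\theta,\theta')\le\epsilon(1+E)$ and $\|\Sigma-\Sigma'\|\le\epsilon\le1$, then
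\[
|\psi_J(\theta')-\psi_J(\theta)|\lesssim\epsilon\ell(1+E^2)+\ell/T.
\]

(c) If $b-a\ge h$ and $(a,b]$ contains at most one break, then either the maximum likelihood estimate on $(a,b]$ is admissible or $\hat f(a,b)\le e^{-h}L^0(a,b)$.
\end{lemma}

\begin{proof}
With $M=\Theta-\Theta^0$ and $\Omega=\Sigma^{-1}$,
\begin{align*}
\psi_J(\theta)={}&-\tfrac12\|\Omega^{1/2}MZ\|_J^2-\tfrac12|J|\{\tr(\Omega\Sigma^0)-q-\log\det(\Omega\Sigma^0)\}\\
&+\sum_Ju_t'\Omega MZ_t-\tfrac12\tr\Big\{(\Omega-\Omega^0)\sum_J(u_tu_t'-\Sigma^0)\Big\}.
\end{align*}
The first line lies between $-Cd_J^2$ and $-cd_J^2$, where $d_J=d_J(\theta,\theta^0)$. By Lemma~\ref{l:1}, the second line is $\lesssim\sqrt\ell\,d_J+\ell$ in absolute value. This proves (a).

For (b), note that the expression in the first pair of braces is smooth in $\Sigma$, with zero gradient at $\Sigma^0$. Passing from $\theta$ to $\theta'$ therefore changes the first line by $\lesssim\epsilon(1+E)^2$. By Lemma~\ref{l:1}, it changes the second line by $\lesssim\epsilon\sqrt\ell(1+E)+\epsilon\ell+\ell/T$.

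For (c), parts (a) and (b) of Lemma~\ref{l:1} bound $\|\hat\Theta\|$ by a power of $T$. Let $v$ be a unit vector, and apply Lemma~\ref{l:1}(c) with $M=vv'(\hat\Theta-\Theta^0)$ on each side of the break. The residual sum of squares of $v'Y_t$ is then at least $\sum(v'u_t)^2-C\ell$, so $\hat\Sigma\ge cI$. Moreover,
\[
\log\hat f(a,b)=-\tfrac12(b-a)\{\log\det\hat\Sigma+q+q\log2\pi\},\qquad\log L^0(a,b)\ge-C(b-a).
\]
If $\hat\Sigma$ has an eigenvalue above a sufficiently large $C_1$, the second alternative follows.
\end{proof}

\begin{lemma}\label{l:3}
Under $\Pb_\tau$, the following hold w.o.p.

(a) Let $I$ be $(\tau-h/4,\tau]$ or $(\tau,\tau+h/4]$, and let $J$ be $(\tau-i,\tau]$ or $(\tau,\tau+i]$ with $1\le i\le n$. Then $V_J\le\eta(1+\cE_J)V_I$. Hence $d_J(\theta,\theta')^2\le\eta(1+\cE_J)\,d_I(\theta,\theta')^2$ for all $\theta,\theta'$.

(b) $\rho^-\le\eta$ and $\rho^+\le\eta\{1+\min(|g_\tau|,|g_{\tau+1}|)^2\}$.
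\end{lemma}

\begin{proof}
\emph{Preliminaries.} By \eqref{eq:rep}, each regime satisfies
\[
X_{t+1}-X_t-Ge_{t+1}=(N-I)s_t+O(1).
\]
The errors $e_t$ of the two regimes differ by $g_t$, and $(I-N)^{-1}$ is bounded. For $\tau-h\le t\le\tau$ the effect of earlier breaks has died out, so $|s_t^{(1)}|\lesssim\sqrt\ell$, where the superscript indicates the regime. It follows that
\begin{equation}\label{eq:s2}
|s_t^{(2)}|\lesssim\sqrt\ell+|g_{t+1}|\quad(\tau-h\le t\le\tau),\qquad|g_{\tau+1}-g_\tau|\lesssim\sqrt\ell .
\end{equation}

From now on, use the representation of the regime that contains $I$. Put $\Gamma=\sum_{i<n}A^iG\Sigma G'A'^i$ and $|v|_*^2=|v|^2+n|G'P'v|^2$. We have $\Gamma\ge cI$, as in Lemma~\ref{l:1}(b), and $G'A'^iv=G'P'v+O(\vartheta^i|v|)$. Therefore
\begin{equation}\label{eq:gram}
v'\Gamma v\asymp|v|_*^2,\qquad|A'^nv|_*\lesssim|v|_* .
\end{equation}

Fix $t$ with $|t-\tau|\le n$. Let $t_c=t-cn$ if $I$ is on the left, and $t_c=t+cn$ if it is on the right. For arbitrary coefficients, put
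\[
y_c=v_0+v_1t_c+v_2'X_{t_c}+v_3'X_{t_c+n},\qquad\sigma^2=|v_2|_*^2+|v_3|_*^2 .
\]
For $c\in\mathcal N=\{4,\dots,K/4-3\}$, the dates $t_c$ and $t_c+n$ lie in $I$ at distance at least $2n$ from $\tau$. At these dates $|s|\lesssim\sqrt\ell$.

\emph{Step 1: $\sum_{\mathcal N}y_c^2\gtrsim K\sigma^2$ for all coefficients.} A second difference of $(y_c)$ involves four dates $x,x+n,x+2n,x+3n$, and all affine terms cancel in it. Up to an error of order $\vartheta^nT^2\sigma$, it is a fixed linear function of the innovations in $(x-n,x+3n]$. The innovations in $(x+n,x+3n]$ alone contribute the variance
\[
v_3'\Gamma v_3+\tilde v'\Gamma\tilde v,\qquad\tilde v=v_2+(A'^n-2I)v_3 .
\]
By \eqref{eq:gram}, this is $\gtrsim\sigma^2$. Taking every fourth second difference gives at least $cK$ independent copies of $(v_2',v_3')$ times a centred Gaussian vector of fixed dimension. With probability $1-e^{-c'K}$, the sample second moment matrix of these vectors is at least half its expectation. The sum of squared second differences is at most $16\sum_{\mathcal N}y_c^2$, which proves the claim.

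\emph{Step 2: extrapolation to $c=0$.} Let $k_0=\lfloor\sqrt K\rfloor$. Extrapolate linearly from the averages over two consecutive groups of $k_0$ indices, starting at $c=4$. This gives weights $w_c=O(1/k_0)$ with $\sum w_c=1$ and $\sum cw_c=0$.

Let $\beta$ be an upper bound for $|s|$ at the dates that enter $y_0$. Let $\beta^2$ also bound the sum of the $|g_x|^2$ over the dates $x$ of the other regime that lie between those dates and $I$. Affine terms cancel in $y_0-\sum w_cy_c$. By \eqref{eq:rep}, the common trends contribute
\[
\lesssim(|G'P'v_2|+|G'P'v_3|)(\sqrt{k_0n\ell}+\sqrt n\,\beta),
\]
and the stationary parts contribute $\lesssim(|v_2|+|v_3|)(\sqrt\ell+\beta)$. The Cauchy--Schwarz inequality and Step 1 now give
\begin{equation}\label{eq:lev}
y_0^2\lesssim\frac1{k_0}\sum_{\mathcal N}y_c^2+\sigma^2(k_0\ell+\beta^2)\lesssim K^{-1/2}(\ell+\beta^2)\sum_{\mathcal N}y_c^2 .
\end{equation}

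\emph{Step 3: conclusion.} For (a), take $v_3=0$ and $t+1\in J$, so that $y_0$ is a general linear function of $Z_{t+1}$. We may take $\beta^2\lesssim\ell+\cE_J$. If $I$ is on the left, this follows from \eqref{eq:rep}, because $e_x=u_x+g_x$ for $x>\tau$. If $I$ is on the right, it follows from \eqref{eq:s2}, applied at $t$ when $J$ is on the left and at $\tau$ when $J$ is on the right. Sum \eqref{eq:lev} over $t$. The dates $t_c+1$ are distinct elements of $I$, and $\ell K^{-1/2}=o(\eta)$, so the bound on $V_J$ follows. The bound on $d_J$ also uses $|J|/|I|\le4/K\le\eta$.

For (b), take $t=\tau-n$ on the left and $t=\tau$ on the right. The $y_c$ are then the values of a general linear function on rows of $H^\pm$, and $y_0$ belongs to the inner block. The leverage is the supremum of $y_0^2$ divided by the sum of squares over all rows. Apply \eqref{eq:lev} and \eqref{eq:s2}.
\end{proof}

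\begin{lemma}\label{l:4}
Let $\mathcal B_\tau$ be events that depend on the data and the auxiliary randomization. Suppose that $\Pb_\tau(\mathcal B_\tau)=O(T^{-a})$ for every $a$, uniformly over $|\tau-\tau_j|\le n/2$. Then, with probability tending to one under the true law, $\mathcal B_\tau$ fails for every such $\tau$ with $\cE_j(\tau)\le C_0\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:2}(a), there is a $C$ such that, with probability tending to one, $L_{\tau_j}/L_\tau\le T^C$ for all these $\tau$. Also $\Pb(\mathcal B_\tau,\ L_{\tau_j}/L_\tau\le T^C)\le T^C\Pb_\tau(\mathcal B_\tau)$. Sum over $\tau$.
\end{proof}

Let $W$ be a two-sided standard Brownian motion. Put $\cV(x)=\exp\{W(x)-|x|/2\}$ and $\cR=\int\cV(x)\,dx$, and define $r_\alpha$ by $\Pb(\cR>r_\alpha)=\alpha$. Let $\cA=\{\ell^{-1/2}\le\Lambda/\delta^2\le\ell^{1/2}\}\in\cF_{t_*}$. Under Assumption~\ref{as:4}, $\Pb(\cA)\to1$.

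\begin{lemma}\label{l:5}
Let Assumption~\ref{as:4} hold. The following hold under $\Pb_\tau$, uniformly over $|\tau-\tau_j|\le n/2$.

(a) Given $\cF_{t_*}$, and uniformly on $\cA$, the process $x\mapsto L_{\tau+\lfloor x/\Lambda\rfloor}/L_\tau$ converges weakly to $\cV$ on compact sets. Over $M/\Lambda<|k-\tau|\le n$, both $\max L_k/L_\tau$ and $\Lambda\sum L_k/L_\tau$ tend to zero in probability as $T\to\infty$ and then $M\to\infty$.

(b) For $0<\varepsilon<\alpha/2$, the event $\cA\cap\{\Lambda c_\tau(\alpha-\varepsilon)>r_{\alpha-2\varepsilon}\}$ has probability $O(T^{-a})$ for every $a$.
\end{lemma}

\begin{proof}
We work on $\cA$ and use \eqref{eq:rep} for regime 1. Let $\xi_t$ be $u_t$ multiplied by the symmetric inverse square root of its covariance matrix. Put
\[
w=\lceil\ell^2/\delta^2\rceil,\quad\gamma_t=\Sigma_1^{-1/2}g_t,\quad F=\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}-I,\quad J=\{t:\ell^2<|t-\tau|\le w\}.
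\]
Note that $\ell^2\ll w\ll n$.

\emph{Step 1: reduction to the innovations in $J$.} All bounds in this step hold w.o.p. For $t_*\le t\le\tau+w$, we claim that
\[
|\bar g_t-\bar g_{t_*}|\ll\delta,\qquad|s_{t-1}|\lesssim\sqrt\ell,\qquad|g_t|\lesssim\delta\sqrt\ell .
\]
Suppose that $|g_x|\le\delta\ell$ at the earlier dates $x\ge t_*$. Since $e_x=u_x+g_x1\{x>\tau\}$, we get $|s_{t-1}|\lesssim\sqrt\ell$ and
\[
|\bar g_t-\bar g_{t_*}|\lesssim n|\dot g|+\|DP_1G\|(\sqrt{n\ell}+w\delta\ell)\ll\delta .
\]
These two bounds give the third, and the claim follows by induction.

Define
\[
s_t^\circ=\sum_{i\ge0}N^i(I-P_1)G\Sigma_1^{1/2}\xi_{t-i}1\{t-i\in J\},\qquad\gamma_t^\circ=\Sigma_1^{-1/2}(\bar g_{t_*}+Ds^\circ_{t-1}).
\]
On $J$ we have $|e_t-\Sigma_1^{1/2}\xi_t|\lesssim\delta\ell$. Hence, for $|t-\tau|\le w$, we have $|s_t-s_t^\circ|\lesssim\delta\ell$, except at $O(\ell^2)$ dates near $\tau-w$ and $\tau$, where the bound is $\sqrt\ell$. It follows that
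\begin{equation}\label{eq:gg}
\sum_{|t-\tau|\le w}|\gamma_t-\gamma_t^\circ|^2\ll1 .
\end{equation}
Outside those exceptional dates, $|\gamma_t^\circ|^2+\frac12\tr F^2$ has conditional mean $\Lambda$ given $\cF_{t_*}$, up to an error below any power of $T$. Truncate the filter at lag $\ell^2$ and the innovations at level $\ell$, and apply Hoeffding's inequality within residue classes. The centred partial sums are then at most $\delta^2\sqrt w$ times a power of $\ell$. Together with \eqref{eq:gg}, this gives
\begin{equation}\label{eq:qv}
\sum\{|\gamma_t|^2+\tfrac12\tr F^2\}=\Lambda|k-\tau|+o(1)
\end{equation}
uniformly over $|k-\tau|\le w$, where the sum runs over the dates between $k$ and $\tau$. The same holds with $\gamma_t^\circ$.

Expanding the Gaussian density, each of these dates contributes
\[
\pm\{\gamma_t'\xi_t+\tfrac12(\xi_t'F\xi_t-\tr F)\}-\tfrac12\{|\gamma_t|^2+\tfrac12\tr F^2\}+\text{remainder}
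\]
to $\log(L_k/L_\tau)$, with the plus sign for $k<\tau$. Up to powers of $\ell$, the remainder has conditional mean $O(\delta^3)$ and a martingale part of size $O(\delta^2)$. Its partial sums are thus $o(1)$ by Azuma's inequality after truncation. By \eqref{eq:gg} and the exponential martingale inequality, we may replace $\gamma_t$ by $\gamma_t^\circ$ in the first term. The $O(\ell^2)$ dates outside $J$ contribute $O(\delta\ell^3)$. Therefore
\begin{equation}\label{eq:exp}
\log(L_k/L_\tau)=\mathcal M_k-\Lambda|k-\tau|/2+o(1)
\end{equation}
uniformly over $|k-\tau|\le w$. Here $\mathcal M_k$ is the signed sum of the martingale differences
\[
\{\gamma_t^{\circ\prime}\xi_t+\tfrac12(\xi_t'F\xi_t-\tr F)\}1\{t\in J\}
\]
over the dates between $k$ and $\tau$. It depends only on $\bar g_{t_*}$ and $(\xi_t)_{t\in J}$.

For $w<|k-\tau|\le n$, \eqref{eq:qv} shows that the information between $k$ and $\tau$ is $\gtrsim\Lambda w\ge\ell^{3/2}$. Lemma~\ref{l:2}(a) then gives $L_k/L_\tau\le T^{-2}$. Consequently,
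\begin{equation}\label{eq:Ro}
R_\tau=\{1+o(1)\}R^\circ,\qquad R^\circ=\sum_{|k-\tau|\le w}\exp\{\mathcal M_k-\Lambda|k-\tau|/2\}.
\end{equation}

\emph{Step 2: proof of (a).} Fix any sequence of values of $\bar g_{t_*}$ allowed by $\cA$. The martingale differences have conditional variances $|\gamma_t^\circ|^2+\frac12\tr F^2$ on $J$, and fourth moments $O(\delta^4\ell)=o(\Lambda)$. By \eqref{eq:qv} and the martingale functional central limit theorem, $\mathcal M_{\tau+\lfloor x/\Lambda\rfloor}$ converges weakly to $W(x)$.

Since $\E\mathcal M_k^2\le\Lambda|k-\tau|$, Doob's inequality gives
\[
\Pb\Big(\max_{|k-\tau|\le2^i/\Lambda}|\mathcal M_k|>2^i/8\Big)\le C2^{-i}.
\]
Outside this event, the terms of $R^\circ$ with $2^{i-1}<\Lambda|k-\tau|\le2^i$ are at most $\exp(-2^i/8)$. Summing over $i$ and using \eqref{eq:exp} proves (a). It also shows that $\Lambda R^\circ$ converges weakly to $\cR$.

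\emph{Step 3: proof of (b).} Let $\xi$ collect the $\xi_t$ with $\tau-n<t\le\tau+n$. Given $\cF_{\tau-n}$, conditioning on $X_\tau$ and $X_{\tau+n}$ fixes $\mathcal P\xi$. Here $\mathcal P$ is the orthogonal projection onto the span of the sequences
\[
\Sigma_1^{1/2}G'A_1'^{\,\tau-t}v\,1\{t\le\tau\},\qquad\Sigma_2^{1/2}G'A_2'^{\,\tau+n-t}v\,1\{t>\tau\},\qquad v\in\mathbb R^{qp}.
\]
By \eqref{eq:gram}, a unit vector of the first type has entries $\lesssim n^{-1/2}+\vartheta^{\tau-t}$. One of the second type has entries $\lesssim n^{-1/2}+\vartheta^{\tau+n-t}$. Hence
\[
\tr\mathcal P_{JJ}\lesssim w/n+\vartheta^{\ell^2}\ll1 .
\]
The conditional law of $\xi_J$ is $N((\mathcal P\xi)_J,\,I-\mathcal P_{JJ})$, and w.o.p.\ $|(\mathcal P\xi)_J|^2\le|\mathcal P\xi|^2\tr\mathcal P_{JJ}=o(1)$. Its Kullback--Leibler divergence from the standard normal law is thus $o(1)$, and so is the total variation distance.

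By Markov's inequality, w.o.p.\ the conditional probability that \eqref{eq:Ro} fails is at most $1/T$. So w.o.p.\ the conditional probability of $\{\Lambda R_\tau>r_{\alpha-2\varepsilon}\}$ is $\alpha-2\varepsilon+o(1)$. By the Markov property, adding $\cF_{\tau-n}$ to the conditioning does not change the quantile $c_\tau$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
(i) Given $\cF_a$, the function $\tilde f(a,b)$ is a probability density for the observations in $(a,b]$. Hence $\Pb\{\tilde f(a,b)>T^2L^0(a,b)\}\le T^{-2}$.

If a window contains no break, then $\hat f\ge L^0$, so it is flagged with probability at most $T^{-2}$. If it contains $\tau_j$, then $(a-h,b+h]$ contains no other break, and
\[
\hat f(a-h,\tau_j)\hat f(\tau_j,b+h)\ge L^0(a-h,b+h).
\]
So $\tau_j$ fails the inequality in \eqref{eq:S} with probability at most $T^{-2}$. There are at most $T$ windows.

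(ii) Work on the events of Lemmas~\ref{l:1}--\ref{l:3} and of part (i), with $a=1$ in the definition of w.o.p. Let $(a,b]$ contain the single break $\tau_j$. Balls of radius $T^{-3}$ around $\theta_1$ and $\theta_2$ have $\pi$-mass at least $T^{-C}$, and $d_J\lesssim1$ on them. Lemma~\ref{l:2}(a) thus gives
\begin{equation}\label{eq:low}
\tilde f(a,b)\ge T^{-C}L^0(a,b).
\end{equation}
By Lemma~\ref{l:2}(a) and (c), $\hat f\le T^CL^0$ on every break-free interval of length at least $h$.

Now let an interval of length at least $h$ contain only the break $\tau_j$. Suppose that it includes sets $I$ and $J$ as in Lemma~\ref{l:3}, on opposite sides of $\tau_j$, with true parameters $\theta_I$ and $\theta_J$. For every $\theta$, the triangle inequality and Lemma~\ref{l:3}(a) give
\[
\cE_J\le\{1+\eta(1+\cE_J)\}\{d_I(\theta,\theta_I)^2+d_J(\theta,\theta_J)^2\}.
\]
By Lemma~\ref{l:2}(a) and (c), on this interval
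\begin{equation}\label{eq:up}
\log(\hat f/L^0)\le C\ell-c\min(\cE_J,K^{1/3}).
\end{equation}

Each break lies in the middle half of some window. By \eqref{eq:low}, \eqref{eq:up} and Assumption~\ref{as:3}, that window is flagged with probability tending to one. Either it is reported, or it overlaps a reported window. In the latter case the break in the reported window is less than $2h$ from $\tau_j$, so it is $\tau_j$. Reported windows are disjoint and each contains a break, so $\hat m=m_0$.

Finally, let $\tau\in\cS_j\setminus\{\tau_j\}$. One of $(a-h,\tau]$ and $(\tau,b+h]$ is break-free. The other satisfies \eqref{eq:up}, where $J$ runs from $\tau_j$ towards $\tau$ and has length $\min(|\tau-\tau_j|,\lfloor n/2\rfloor)$. Combining \eqref{eq:S}, \eqref{eq:low} and \eqref{eq:up} gives $\cE_J\le C_0\ell$. Assumption~\ref{as:3} then forces $|\tau-\tau_j|<n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
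Let the parameters be constant on each side of $\tau$ within $(\tau-h,\tau+h]$. Consider one side and drop the sign. For a fixed position within a block, $(Z_t',Y_t')$ is a linear function of the row $(H_c,U_c)$, and this function is the same for every $c$. This has two consequences.

First, the sample moment matrix of $(Z_t',Y_t')$ is a function of $(H,U)'(H,U)$. The latter is unchanged by the rotations in \eqref{eq:group}, and hence so is $\hat\theta$.

Second, up to a constant, minus twice the log-density of the observations on this side is $\sum_cQ(H_c,U_c)$ for a single quadratic form $Q\ge0$. The form is positive definite in $U_c$: if $H_c=0$ and all residuals in the block vanish, the recursion gives $U_c=0$. Complete the square. Given $\cF_{\tau-h}$ and $H^\pm$, we obtain
\begin{equation}\label{eq:reg}
U^\pm=H^\pm\Xi^\pm+E^\pm,
\end{equation}
where $\Xi^\pm$ are constant matrices and the rows of $E^-$ and $E^+$ are all independent, with laws $N(0,\Omega^-)$ and $N(0,\Omega^+)$.

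For $O$ in \eqref{eq:group}, we have $OU=H\Xi+OE$, and $OE$ has the same law as $E$. The conditional law of $(U^-,U^+)$ is therefore invariant under the product of the two compact groups. Applying one further independent Haar rotation to the data does not change this law. After doing so, the data and the $B$ rotated samples are $B+1$ independent Haar rotations of one sample. They are thus exchangeable, and $\hat p(\tau)$ is uniform given $\cF_{\tau-h}$.

For $i<j$, $\hat p(\tau_i)$ depends only on its own auxiliary draws and on data up to $\tau_i+h\le\tau_j-h$. This gives independence and (i). Parts (ii) and (iii) follow from Theorem~\ref{th:1}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
We use Theorem 1(i) of Chen, Dafnis and Paouris (2015). Let $(x_1,\dots,x_B)$ be centred jointly Gaussian vectors whose joint covariance matrix is at most $\kappa$ times its block diagonal. Then, for nonnegative measurable $\phi_i$,
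\[
\E\prod_i\phi_i(x_i)\le\prod_i\{\E\phi_i(x_i)^\kappa\}^{1/\kappa}.
\]

By \eqref{eq:reg}, the $i$th rotated inner blocks are determined by the boundaries and by $x_i=(o_i^{-\prime}E^-,o_i^{+\prime}E^+)$. The two sides are independent, with covariance matrices $(o_i^{\pm\prime}o_k^\pm)_{i,k}\otimes\Omega^\pm$, so the condition holds. Since $|o_i|=1$, each rotated pair of inner blocks has the conditional law of the original pair. This law depends only on $X_{\tau-n}$, $X_\tau$ and $X_{\tau+n}$.

Let $\bar\varphi$ be the conditional mean of $\varphi$. The inequality above and Hoeffding's lemma give, for real $y$,
\[
\E\exp\Big\{y\sum_i(\varphi^{(i)}-\bar\varphi)\Big\}\le\{\E e^{\kappa y(\varphi-\bar\varphi)}\}^{B/\kappa}\le e^{B\kappa y^2/8}.
\]
Apply Markov's inequality with $y=\pm4x/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
Work under $\Pb_\tau$ with $|\tau-\tau_j|\le n/2$. The maximized likelihood is at least the true one. By Lemma~\ref{l:2}(a) and (c), w.o.p.\ the estimates $\hat\theta^-$ and $\hat\theta^+$ are therefore admissible, and their squared distances from $\theta_1$ and $\theta_2$ over their own samples are $\lesssim\ell$. In particular, the covariance errors are $\lesssim\sqrt{\ell/h}$.

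Let $J$ be the interval between $k$ and $\tau$, where $|k-\tau|\le n$. By Lemma~\ref{l:3}(a),
\[
d_J(\hat\theta^-,\theta_1)^2+d_J(\hat\theta^+,\theta_2)^2\lesssim\eta\ell(1+\cE_J).
\]
Apply Lemma~\ref{l:2}(b) to both estimates, with $E^2=\cE_J$ and $\epsilon=C\sqrt{\eta\ell}$. This gives
\[
\big|\log(\hat L_k/\hat L_\tau)-\log(L_k/L_\tau)\big|\lesssim\sqrt\eta\,\ell^{3/2}(1+\cE_J)+\ell/T .
\]
If $\cE_J\le\ell^2$, the right side is $o(1)$. Otherwise, Lemma~\ref{l:2}(a) shows that both ratios are at most $e^{-c\ell^2}$. Since $R_\tau\ge1$, it follows that w.o.p.
\begin{equation}\label{eq:RR}
|\log(\hat R_\tau/R_\tau)|\le\varepsilon/2 .
\end{equation}
Each rotated sample has the same law as the data. So w.o.p.\ \eqref{eq:RR} also holds in all $B$ rotated samples.

Define
\[
\mathcal B_\tau=\{\min(|g_\tau|,|g_{\tau+1}|)\le\ell,\ \ \hat p(\tau)>\alpha,\ \ R_\tau>e^\varepsilon c_\tau(\alpha-\varepsilon)\}.
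\]
For $i\ne k$, we have $|z_i'z_k|\lesssim\sqrt{\ell/K}$ w.o.p. Under the first condition in $\mathcal B_\tau$, Lemma~\ref{l:3}(b) and \eqref{eq:kappa} thus give $\kappa/B=o(1/\ell)$ w.o.p. Apply Theorem~\ref{th:3} to $\varphi=1\{R_\tau>c_\tau(\alpha-\varepsilon)\}$. W.o.p., at most a fraction $\alpha-\varepsilon/2$ of the rotated values $R_\tau^{(i)}$ then exceed $c_\tau(\alpha-\varepsilon)$.

Under the third condition in $\mathcal B_\tau$, \eqref{eq:RR} shows that only those samples can have $\hat R_\tau^{(i)}\ge\hat R_\tau$. Then
\[
\hat p(\tau)\le\frac{1+B(\alpha-\varepsilon/2)}{B+1}\le\alpha
\]
for large $T$, contrary to the second condition. Hence $\Pb_\tau(\mathcal B_\tau)=O(T^{-a})$ for every $a$.

If $\tau\ne\tau_j$ and $\cE_j(\tau)\le C_0\ell$, then one of $|g_\tau|^2$ and $|g_{\tau+1}|^2$ is a term of $\cE_j(\tau)$, so the first condition holds. Theorem~\ref{th:1}(ii) and Lemma~\ref{l:4} complete the proof.
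\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:5}]
\emph{The limit problem.} By Dufresne (1990), $\int_0^\infty\cV$ is distributed as $2/E_1$ with $E_1$ standard exponential. So $\cR$ is distributed as $2/E_1+2/E_2$ with independent terms, and
\[
\Pb(\cR\le4/x)=e^{-x}\int_0^\infty e^{-y-x^2/(4y)}\,dy=xe^{-x}\mathcal K_1(x).
\]
Thus $r_\alpha=4/\zeta$. The derivative of the right side is $-xe^{-x}(\mathcal K_0+\mathcal K_1)$, and $(e^{-x}\mathcal K_0)'=-e^{-x}(\mathcal K_0+\mathcal K_1)$. Therefore
\[
\E[\cR1\{\cR\le r_\alpha\}]=4\int_\zeta^\infty e^{-x}(\mathcal K_0+\mathcal K_1)\,dx=\lambda_\alpha .
\]
By Girsanov's theorem, the law of $\cV(x+\cdot)/\cV(x)$ has density $\cV(-x)$ with respect to the law of $\cV$. Hence, for every $r>0$,
\begin{equation}\label{eq:pratt}
\E\,\mathrm{Leb}\{x:\cV(x)\ge\cR/r\}=\int\E[\cV(-x)1\{\cR\le r\}]\,dx=\E[\cR1\{\cR\le r\}].
\end{equation}

(i) The coverage statement follows from Theorems~\ref{th:1} and~\ref{th:2}. Fix $\varepsilon<\alpha/2$ and put $r=e^\varepsilon r_{\alpha-2\varepsilon}$. By Theorems~\ref{th:1} and~\ref{th:4} and Lemmas~\ref{l:4} and~\ref{l:5}(b), with probability tending to one, every $\tau\in\cC_j\setminus\{\tau_j\}$ satisfies $|\tau-\tau_j|<n/2$ and $\Lambda R_\tau\le r$. For such $\tau$, the sum $R_\tau$ includes all $k$ with $|k-\tau_j|\le n/2$. Therefore
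\[
\frac{L_\tau}{L_{\tau_j}}\ge\frac\Lambda r\sum_{|k-\tau_j|\le n/2}\frac{L_k}{L_{\tau_j}} .
\]
Almost surely, $\cV$ spends zero time at every level. By Lemma~\ref{l:5}(a), $\Lambda$ times the number of dates with this property thus converges weakly to $\mathrm{Leb}\{\cV\ge\cR/r\}$. The date $\tau_j$ itself adds $\Lambda=o_p(1)$. Now \eqref{eq:pratt} gives
\[
\limsup_T\E\min(\Lambda|\cC_j|,M)\le\E[\cR1\{\cR\le r\}].
\]
Let $\varepsilon\to0$.

(ii) Let $\mathcal T=\{\tau:|\tau-\tau_j|\le M/\delta^2\}$ and $\cA_M=\{M^{-1/2}\le\Lambda/\delta^2\le M/3\}$. The event $\cA_M$ has the same probability under all $\Pb_\tau$ with $\tau\in\mathcal T$, and $\Lambda|\mathcal T|\le M^2$ on it. Put $R^{\mathcal T}_\tau=\sum_{k\in\mathcal T}L_k/L_\tau$. Bound the maximum by the average and change measure:
\begin{align*}
\max_{k\in\mathcal T}\E_k\min(\Lambda|\tilde\cC|,M^2)
&\ge\frac1{|\mathcal T|}\sum_{\tau\in\mathcal T}\E_\tau\big[1_{\cA_M}1\{\tau\in\tilde\cC\}\Lambda R_\tau^{\mathcal T}\big]\\
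&\ge\frac1{|\mathcal T|}\sum_{\tau\in\mathcal T}\E_\tau\big[1_{\cA_M}\min(\Lambda R^{\mathcal T}_\tau,r_\alpha)\big]-\alpha r_\alpha-o(1).
\end{align*}
A fraction $1-M^{-1/4}+o(1)$ of the dates in $\mathcal T$ lie at least $M^{3/4}/\delta^2$ from its ends. For these dates, on $\cA_M$, the sum $R^{\mathcal T}_\tau$ includes all $k$ with $\Lambda|k-\tau|\le M^{1/4}$. By Lemma~\ref{l:5}(a), the lower limit in $T$ of the right side is at least
\[
(1-M^{-1/4})\,\liminf_T\Pb(\cA_M)\ \E\min\Big(\int_{|x|\le M^{1/4}}\cV(x)\,dx,\ r_\alpha\Big)-\alpha r_\alpha .
\]
By Assumption~\ref{as:4}, this tends to $\E\min(\cR,r_\alpha)-\alpha r_\alpha=\lambda_\alpha$ as $M\to\infty$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bai, J. (1997). Estimation of a change point in multiple regression models. \emph{Review of Economics and Statistics} 79, 551--563.
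\item Bai, J., Lumsdaine, R.\,L. and Stock, J.\,H. (1998). Testing for and dating common breaks in multivariate time series. \emph{Review of Economic Studies} 65, 395--432.
\item Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics} 280, 643--689.
\item Dufour, J.-M. and Kiviet, J.\,F. (1996). Exact tests for structural change in first-order dynamic models. \emph{Journal of Econometrics} 70, 39--68.
\item Dufour, J.-M. and Torr\`es, O. (2000). Markovian processes, two-sided autoregressions and finite-sample inference for stationary and nonstationary autoregressive processes. \emph{Journal of Econometrics} 99, 255--289.
\item Dufresne, D. (1990). The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scandinavian Actuarial Journal} 1990, 39--79.
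\item Elliott, G. and M\"uller, U.\,K. (2007). Confidence sets for the date of a single break in linear time series regressions. \emph{Journal of Econometrics} 141, 1196--1218.
\item Eo, Y. and Morley, J. (2015). Likelihood-ratio-based confidence sets for the timing of structural breaks. \emph{Quantitative Economics} 6, 463--497.
\item Franjic, D., M\"o\ss ler, M. and Schweikert, K. (2025). Multiple structural breaks in vector error correction models. \emph{Studies in Nonlinear Dynamics \& Econometrics}, doi:10.1515/snde-2025-0009.
\item Hansen, P.\,R. (2003). Structural changes in the cointegrated vector autoregressive model. \emph{Journal of Econometrics} 114, 261--295.
\item Harvey, D.\,I. and Leybourne, S.\,J. (2015). Confidence sets for the date of a break in level and trend when the order of integration is unknown. \emph{Journal of Econometrics} 184, 262--279.
\item Hore, R. and Ramdas, A. (2026). Conformal changepoint localization. arXiv:2602.06267.
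\item Kurozumi, E. and Skrobotov, A. (2018). Confidence sets for the break date in cointegrating regressions. \emph{Oxford Bulletin of Economics and Statistics} 80, 514--535.
\item Langsrud, \O. (2005). Rotation tests. \emph{Statistics and Computing} 15, 53--60.
\item Ogawara, M. (1951). A note on the test of serial correlation coefficients. \emph{Annals of Mathematical Statistics} 22, 115--118.
\item Peng, C., Wu, M., Yan, Q., Shen, Z. and Zhang, J. (2026). ARC: Augmented-rank conformalization for changepoint localization. arXiv:2608.08424.
\item Pratt, J.\,W. (1961). Length of confidence intervals. \emph{Journal of the American Statistical Association} 56, 549--567.
\item Qu, Z. and Perron, P. (2007). Estimating and testing structural changes in multivariate regressions. \emph{Econometrica} 75, 459--502.
\item Schweikert, K. (2022). Detecting multiple structural breaks in systems of linear regression equations with integrated and stationary regressors. arXiv:2201.05430.
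\item Siegmund, D. (1988). Confidence sets in change-point problems. \emph{International Statistical Review} 56, 31--48.
\item Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{Proceedings of the National Academy of Sciences} 117, 16880--16890.
\item Worsley, K.\,J. (1986). Confidence regions and tests for a change-point in a sequence of exponential family random variables. \emph{Biometrika} 73, 91--104.
\end{list}

\end{document}
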